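\documentclass[a4paper,12pt,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rek}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\df}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\nor}[1]{\|#1\|}

\begin{document}

\title{A short proof of the Mattila--Sj\"olin theorem for simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $2\le k<d$ and a compact set $E\subset\R^d$ has Hausdorff dimension greater than $\frac{d+k}{2}$, then the edge-length vectors of the $k$-simplices spanned by $E$ cover a nonempty open subset of $\R^{k(k+1)/2}$. This contains the theorem of Palsson and Romero Acosta and lowers their threshold for every $d$ and $k$. The proof varies one edge at a time and bounds the oscillation of a smoothed count of simplices by a small multiple of its own maximum. It rests on three classical facts: Frostman's lemma, the Funk--Hecke formula and Bernstein's inequality for polynomials.
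\end{abstract}
\maketitle

\section{Introduction}

Falconer \cite{Falconer} proved that the distances between the points of a compact set $E\subset\R^d$, $d\ge2$, form a set of positive Lebesgue measure once $\dim_{\Ha}(E)>\frac{d+1}{2}$. A proof that $\frac d2$ suffices, as conjectured, was recently announced in \cite{OpenAI}. Under Falconer's original hypothesis, Mattila and Sj\"olin \cite{MattilaSjolin} reached the stronger conclusion that the distance set contains an interval.

Both questions make sense for simplices. For $x=(x_0,\dots,x_k)\in(\R^d)^{k+1}$ let $\vec v(x)=(|x_i-x_j|)_{0\le i<j\le k}$ be the vector of edge lengths. The congruence classes of $k$-simplices spanned by $E$ are then recorded by
\[
\Delta_k(E)=\{\vec v(x): x\in E^{k+1}\}\subset\R^{k(k+1)/2}.
\]
Erdo\u{g}an, Hart and Iosevich \cite{EHI} showed that this set has positive measure when $\dim_{\Ha}(E)>\frac{d+k+1}{2}$, and Iosevich, Pham, Pham and Shen \cite{IPPS} lowered the threshold to $\frac{d+k}{2}$. For $k=d-1$, Pham, Shen and Xue \cite{PSX} recently obtained $d-1$. See \cite{BFOPR,GILP} for further results on positive measure.

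Less is known about the interior. For triangles and $d\ge4$, Palsson and Romero Acosta \cite{PR1} obtained the threshold $\frac{2d}{3}+1$, and Greenleaf, Iosevich and Taylor \cite{GIT} recovered it by microlocal methods. Building on work of Iosevich and Magyar \cite{IM}, Palsson and Romero Acosta \cite[Theorem 1.1]{PR2} then proved, for all $2\le k<d$, that $\Delta_k(E)$ has nonempty interior if
\begin{equation}\label{eq:old}
\dim_{\Ha}(E)>
\begin{cases}
\frac{4k-1}{4k}\,d+\frac14, & 3\le d<\frac{k(k+3)}{k-1},\\[1mm]
d-\frac1{k-1}, & d\ge\frac{k(k+3)}{k-1}.
\end{cases}
\end{equation}
We know of no other proof of this theorem. Our purpose is to give a simpler one, which also turns out to prove more.

\begin{thm}\label{thm:main}
Let $2\le k<d$ and let $E\subset\R^d$ be compact. If $\dim_{\Ha}(E)>\frac{d+k}{2}$, then $\Delta_k(E)$ has nonempty interior.
\end{thm}

The right-hand side of \eqref{eq:old} equals $d-\min\{\frac{d-k}{4k},\frac1{k-1}\}$, which exceeds $d-\frac{d-k}{2}=\frac{d+k}{2}$. Hence Theorem \ref{thm:main} contains both cases of \eqref{eq:old}. For triangles it reads as follows.

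\begin{cor}\label{cor:tri}
If $E\subset\R^d$, $d\ge3$, is compact and $\dim_{\Ha}(E)>\frac d2+1$, then $\Delta_2(E)$ has nonempty interior.
\end{cor}

This replaces $\frac{23}{8}$ by $\frac52$ when $d=3$, and it improves on \cite{GIT,PR1} for every $d\ge4$.

\subsection{Sharpness:}
We do not know whether $\frac{d+k}{2}$ is optimal. Falconer's examples and sets contained in a $(k-1)$-plane show that no threshold below $\max\{\frac d2,k-1\}$ is possible. Our proof requires $k\ge2$, but setting $k=1$ in the formula gives the exponent of Mattila and Sj\"olin.

\subsection{Overview of result:}
The proof has three steps.
\begin{itemize}
\item {\bf Step 1:} We restrict a Frostman measure to small balls around the vertices of one nondegenerate simplex.
\item {\bf Step 2:} We smooth these pieces at scale $\ve$ and form a weighted count $F_\ve(x)$ of the congruent copies of a simplex $x$. Integrating out a vertex shows that the count of a facet is $O(\nor{F_\ve}_\infty)$.
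\item {\bf Step 3:} Moving the vertices by $2\ve$ changes $F_\ve$ by $O(\ve^\gamma\nor{F_\ve}_\infty)$ for some $\gamma>0$ (Lemma \ref{lem:osc}). This forces uniform convergence to a nonzero limit along dyadic scales, and $E$ contains a copy of every simplex at which the limit is positive.
\end{itemize}
The idea behind Lemma \ref{lem:osc} is that changing a single edge opens or closes a hinge. As a function of the cosine of the hinge angle, $F_\ve$ is close to a polynomial of degree much smaller than $1/\ve$, and such a polynomial barely changes over a distance $\ve$.

This one-variable argument replaces the Fourier decay estimates, energy integrals, dyadic frequency decomposition and case analysis of \cite{PR2}. The stopping time argument and the formula for the density of the configuration measure are not needed either. Since $F_\ve$ is compared only with its own maximum, there is no induction on $k$, and no result on distance sets is used.

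Several ingredients come from earlier work. Comparing smoothed counts at consecutive scales is the scheme of \cite{IM}, and its use for nonempty interior is due to \cite{PR2}. Counting simplices by averaging over rigid motions is familiar from \cite{Bourgain,GILP}. Freezing all but two vertices and applying a spectral bound to the remaining edge is standard for pseudorandom graphs and over finite fields \cite{IP,KS}. Lafforgue \cite{Lafforgue} used Legendre polynomials to show that circular means on $S^2$ depend H\"older continuously on the radius, and triangles with one varying side are used for complex interpolation in \cite{IPP}. What we believe to be new, besides the threshold, is the self-bounding estimate of Lemma \ref{lem:osc} and its derivation from Bernstein's inequality.

\section{Proof of Theorem \ref{thm:main}}

Put $a=\frac{d-k}{2}$ and fix $s$ with $d-a<s<\dim_{\Ha}(E)$. By Frostman's lemma \cite[Theorem 2.7]{Mattila} there is a probability measure $\mu$ on $E$ with $\mu(B(z,r))\le Cr^s$ for all $z\in\R^d$ and $r>0$. Implicit constants may depend on $d,k,s,\mu$ and on the objects $p,Q,\rho,\psi$ fixed below, but on nothing else. In particular they do not depend on $\ve$.

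\subsection{Step 1:}
Since $s>k$, every affine $(k-1)$-plane is $\mu$-null. The support of $\mu$ therefore contains the vertices of a nondegenerate simplex $p=(p_0,\dots,p_k)$.

If $\vec v(x)=\vec t$, then the vectors $x_1-x_0,\dots,x_k-x_0$ have Gram matrix
\[
\Gamma(\vec t\,)=\tfrac12\big(t_{0i}^2+t_{0j}^2-t_{ij}^2\big)_{1\le i,j\le k}
\qquad(t_{ii}=0,\ t_{ji}=t_{ij}),
\]
so $\vec t$ determines $x$ up to a rigid motion. This matrix is positive definite on a small closed cube $Q\subset(0,\infty)^{k(k+1)/2}$ with center $\vec v(p)$ and sides parallel to the axes. For $\vec t\in Q$, the origin and the columns of $\Gamma(\vec t\,)^{1/2}$ form a nondegenerate simplex $X(\vec t\,)$ in $\R^k\subset\R^d$. It has edge lengths $\vec t$ and depends continuously on $\vec t$.

Fix $0<\rho<1$ so small that
\begin{equation}\label{eq:rho}
\vec v(x)\in Q\quad\text{whenever } |x_i-p_i|\le4\rho\text{ for all } i.
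\end{equation}
Let $\mu_i$ be the restriction of $\mu$ to $B(p_i,\rho)$, normalized to have mass one.

\subsection{Step 2:}
Let $\psi$ be a continuous radial probability density supported in the unit ball of $\R^d$, and let $\psi_\ve=\ve^{-d}\psi(\cdot/\ve)$. For $0<\ve\le\rho$ put $f_{i,\ve}=\mu_i*\psi_\ve$. This is a continuous probability density, supported within $2\rho$ of $p_i$ and within $\ve$ of $E$, and
\begin{equation}\label{eq:sup}
\nor{f_{i,\ve}}_\infty\lesssim\ve^{s-d}.
\end{equation}

Let $G$ be the group of rigid motions $y\mapsto Ry+z$ of $\R^d$, with the measure $\mathrm{d}g=\mathrm{d}R\df z$, where $\mathrm{d}R$ is the Haar probability measure on $O(d)$. This measure is invariant under $g\mapsto gh$ for every $h\in G$. Define
\[
F_\ve(x)=\int_G\prod_{i=0}^k f_{i,\ve}(gx_i)\df g,\qquad x\in(\R^d)^{k+1}.
\]
The function $F_\ve$ is nonnegative, bounded, continuous and not identically zero. It depends only on $\vec v(x)$, and it vanishes unless $\vec v(x)\in Q$.

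We need two further properties. First, integration in $x_j$ removes the factor $f_{j,\ve}$, and $F_\ve(x)$ vanishes unless $x_j$ is within a bounded distance of the other vertices. Hence, for every $j$ and every position of the other vertices,
\begin{equation}\label{eq:facet}
\int_G\prod_{i\ne j}f_{i,\ve}(gx_i)\df g=\int_{\R^d}F_\ve(x)\df x_j\lesssim\nor{F_\ve}_\infty.
\end{equation}
Second, convolution with the radial function $\psi_\delta$ commutes with rigid motions. So if $\Psi_\delta(x)=\prod_{i=0}^k\psi_\delta(x_i)$ and $0<\ve,\delta\le\rho$, then
\begin{equation}\label{eq:swap}
F_\ve*\Psi_\delta(x)=\int_G\prod_{i=0}^k(\mu_i*\psi_\ve*\psi_\delta)(gx_i)\df g=F_\delta*\Psi_\ve(x).
\end{equation}

\subsection{Step 3:}
The following estimate is proved in Section \ref{sec:osc}.

\begin{lem}\label{lem:osc}
Let $\gamma=\frac{s-d+a}{a+1}>0$. If $0<\ve\le\rho$ and $|x_i-x_i'|\le2\ve$ for all $i$, then
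\[
|F_\ve(x)-F_\ve(x')|\lesssim\ve^\gamma\nor{F_\ve}_\infty.
\]
\end{lem}

The lemma gives $\nor{F_\ve-F_\ve*\Psi_\delta}_\infty\lesssim\ve^\gamma\nor{F_\ve}_\infty$ whenever $\delta\le2\ve$. Since $F_{\ve/2}*\Psi_\ve=F_\ve*\Psi_{\ve/2}$ by \eqref{eq:swap}, we get
\begin{align*}
\nor{F_{\ve/2}-F_\ve}_\infty
&\lesssim\ve^\gamma\big(\nor{F_\ve}_\infty+\nor{F_{\ve/2}}_\infty\big)\\
&\le\ve^\gamma\big(2\nor{F_\ve}_\infty+\nor{F_{\ve/2}-F_\ve}_\infty\big).
\end{align*}
For small $\ve$ the last term can be absorbed on the left, and so
\begin{equation}\label{eq:cauchy}
\nor{F_{\ve/2}-F_\ve}_\infty\lesssim\ve^\gamma\nor{F_\ve}_\infty.
\end{equation}
Let $\ve_\ell=2^{-\ell}\rho$. By \eqref{eq:cauchy}, consecutive terms of the positive sequence $\nor{F_{\ve_\ell}}_\infty$ have ratio $1+O(2^{-\ell\gamma})$, so this sequence has a finite nonzero limit. By \eqref{eq:cauchy} again, $F_{\ve_\ell}$ converges uniformly to a continuous function $F\ge0$ that is not identically zero.

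Like each $F_\ve$, the function $F$ depends only on $\vec v(x)$ and vanishes unless $\vec v(x)\in Q$. Therefore
\[
U=\{\vec t\in Q: F(X(\vec t\,))>0\}
\]
is nonempty and relatively open in $Q$, and so it has nonempty interior. If $\vec t\in U$, then $F_{\ve_\ell}(X(\vec t\,))>0$ for all large $\ell$, so some simplex with edge lengths $\vec t$ has all its vertices within $\ve_\ell$ of $E$. As $E$ is compact, a subsequence of these simplices converges to a simplex in $E^{k+1}$ with edge lengths $\vec t$. Thus $U\subset\Delta_k(E)$. \qed

\section{Proof of Lemma \ref{lem:osc}}\label{sec:osc}

We use two classical facts. The first is Bernstein's inequality \cite[Chapter 4, \S1]{DL}: a polynomial $q$ of degree at most $L$ satisfies
\begin{equation}\label{eq:bern}
|q'(u)|\le\frac{L}{\sqrt{\beta^2-u^2}}\,\max_{[-\beta,\beta]}|q|\qquad\text{for } |u|<\beta.
\end{equation}
For the second, put $m=d-k+2=2a+2\ge3$. Give $S^{m-1}$ and $O(m)$ their invariant probability measures, and let $\Pi_n$ be the orthogonal projection of $L^2(S^{m-1})$ onto the spherical harmonics of degree $n$. The short proof of the following lemma is recalled in Section \ref{sec:sphere}.

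\begin{lem}\label{lem:sphere}
There are polynomials $P_n$ of degree at most $n$, with $|P_n|\le1$ on $[-1,1]$, such that
\begin{itemize}
\item[(i)] $|P_n(u)|\lesssim\big(n(1-u^2)\big)^{-a}$ for $n\ge1$ and $|u|<1$;
\item[(ii)] for real continuous $\phi_0,\phi_1$ on $S^{m-1}$ and $\omega_0,\omega_1\in S^{m-1}$,
\[
\int_{O(m)}\phi_0(h\omega_0)\phi_1(h\omega_1)\df h=\sum_{n\ge0}\langle\Pi_n\phi_0,\Pi_n\phi_1\rangle\,P_n(\omega_0\cdot\omega_1).
\]
\end{itemize}
\end{lem}

Fix $\ve$, and write $f_i=f_{i,\ve}$ and $M=\nor{F_\ve}_\infty$.

\medskip
\emph{Reduction to one edge.}
We may assume that $F_\ve(x)$ or $F_\ve(x')$ is nonzero. Then some rigid motion carries both $x_i$ and $x_i'$ to within $4\rho$ of $p_i$, for all $i$. By \eqref{eq:rho}, $\vec v(x)$ and $\vec v(x')$ lie in $Q$. Their coordinates differ by at most $4\ve$, and we can pass from one to the other inside the cube $Q$ by changing one coordinate at a time. It is therefore enough to show that $F_\ve$ changes by $O(\ve^\gamma M)$ when $\vec t$ stays in $Q$ and a single edge length changes by at most $4\ve$. After relabeling the vertices, this length is $t_{01}$.

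Write $\R^d=\R^{k-2}\times\R^m$. The face with vertices $x_2,\dots,x_k$ does not change shape, so we may keep it at a fixed position in $\R^{k-2}\times\{0\}$, which it spans affinely. (For $k=2$ this means $x_2=0$.) For $j=0,1$ write
\[
x_j=(y_j,r_j\omega_j),\qquad y_j\in\R^{k-2},\quad r_j\ge0,\quad\omega_j\in S^{m-1}.
\]
The distances from $x_j$ to $x_2,\dots,x_k$ determine $y_j$ and $r_j$, so these do not change either. The remaining edge is given by
\[
t_{01}^2=|y_0-y_1|^2+r_0^2+r_1^2-2r_0r_1u,\qquad u=\omega_0\cdot\omega_1.
\]
For $\vec t\in Q$ the simplex is congruent to $X(\vec t\,)$. Hence $r_0r_1>0$ and $|u|<1$, and $r_0,r_1,u$ are continuous functions of $\vec t$. By compactness, $r_0r_1\gtrsim1$ and $|u|\le b$ for some $b<1$ depending only on $Q$. So our change of $t_{01}$ moves $u$ by $O(\ve)$ inside $[-b,b]$.

\medskip
\emph{Expansion in $u$.}
Keep $x_2,\dots,x_k$ and $y_j,r_j$ fixed, and now let $\omega_0,\omega_1$ be arbitrary unit vectors. Then $F_\ve(x)$ is a function $H(u)$ of $u\in[-1,1]$, and $|H|\le M$. For $g\in G$ put
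\[
w(g)=\prod_{i=2}^kf_i(gx_i),\qquad
\phi_j^g(\omega)=f_j\big(g(y_j,r_j\omega)\big)\quad(j=0,1).
\]
The group $O(m)$, acting on the second factor of $\R^{k-2}\times\R^m$, fixes $x_2,\dots,x_k$. Replace $g$ by $gh$ in the definition of $F_\ve$ and average over $h\in O(m)$. By Lemma \ref{lem:sphere}(ii),
\[
H(u)=\int_Gw(g)\int_{O(m)}\phi_0^g(h\omega_0)\phi_1^g(h\omega_1)\df h\df g=\sum_{n\ge0}c_nP_n(u),
\]
where $c_n=\int_Gw(g)\langle\Pi_n\phi_0^g,\Pi_n\phi_1^g\rangle\df g$. The exchange of sum and integral is justified by the estimate
\begin{equation}\label{eq:coef}
\begin{split}
\sum_{n\ge0}|c_n|
&\le\int_Gw(g)\sum_{n\ge0}\nor{\Pi_n\phi_0^g}_2\nor{\Pi_n\phi_1^g}_2\df g
\le\sum_{j=0}^1\int_Gw(g)\nor{\phi_j^g}_2^2\df g\\
&=\sum_{j=0}^1\int_Gw(g)f_j(gx_j)^2\df g\lesssim\ve^{s-d}M.
\end{split}
\end{equation}
The equality here comes from the same substitution $g\mapsto gh$. In the last step we bounded one factor $f_j$ by \eqref{eq:sup} and applied \eqref{eq:facet} to the integral that remains.

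\medskip
\emph{Truncation.}
Let $L=\ve^{\gamma-1}$. By the definition of $\gamma$,
\[
L^{-a}\ve^{s-d}=L\ve=\ve^\gamma.
\]
Put $q=\sum_{n\le L}c_nP_n$ and $\beta=\frac{1+b}{2}$. Lemma \ref{lem:sphere}(i) and \eqref{eq:coef} give
\[
|H-q|\lesssim L^{-a}\ve^{s-d}M=\ve^\gamma M\qquad\text{on }[-\beta,\beta].
\]
Since $|H|\le M$, it follows that $|q|\lesssim M$ on $[-\beta,\beta]$. Then \eqref{eq:bern} gives $|q'|\lesssim LM$ on $[-b,b]$. Hence, for $u,u'\in[-b,b]$ with $|u-u'|\lesssim\ve$,
\[
|H(u)-H(u')|\lesssim\ve^\gamma M+L\ve M=2\ve^\gamma M,
\]
as required. \qed

\begin{rek}
The bound \eqref{eq:sup} is applied to a single factor, in \eqref{eq:coef}. In \cite{IM,PR2} it is applied at $k-1$ or more vertices. Keeping those factors under the integral and using \eqref{eq:facet} is the reason that the admissible codimension $\frac{d-k}{2}$ has no factor $\frac1k$.
\end{rek}

\section{Proof of Lemma \ref{lem:sphere}}\label{sec:sphere}

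For $u\in[-1,1]$ let $A_u\phi(\omega)$ be the mean of $\phi$ over $\{\omega'\in S^{m-1}:\omega\cdot\omega'=u\}$. This operator is a contraction on $L^2(S^{m-1})$, and the integral in (ii) equals $\langle\phi_0,A_u\phi_1\rangle$ with $u=\omega_0\cdot\omega_1$. The space $L^2(S^{m-1})$ is the orthogonal sum of the spaces of spherical harmonics, and by the Funk--Hecke formula $A_u$ acts on those of degree $n$ as multiplication by a scalar $P_n(u)$; see \cite[Chapters 1 and 2]{DX}. This proves (ii) and the bound $|P_n|\le1$.

To compute $P_n$, apply $A_u$ to the harmonic $(\omega\cdot e_1+\mathrm{i}\,\omega\cdot e_2)^n$ and evaluate at $e_1$. Since $m-3=2a-1$, we obtain Laplace's formula
\[
P_n(u)=C_m\int_0^\pi\big(u+\mathrm{i}\sqrt{1-u^2}\cos\theta\big)^n\sin^{2a-1}\theta\df\theta.
\]
The odd powers of $\cos\theta$ integrate to zero, so $P_n$ is a polynomial of degree at most $n$. The number in parentheses has squared modulus $1-(1-u^2)\sin^2\theta$. Taking absolute values inside the integral, and using $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$, we find
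\[
|P_n(u)|\lesssim\int_0^{\pi/2}e^{-2n(1-u^2)\theta^2/\pi^2}\,\theta^{2a-1}\df\theta\lesssim\big(n(1-u^2)\big)^{-a},
\]
which is (i). \qed

\begin{thebibliography}{99}

\bibitem{BFOPR} T. Borges, B. Foster, Y. Ou, E. Palsson and F. Romero Acosta, \emph{Falconer-type results for any finite graph with multiple pins}, arXiv:2603.01954.

\bibitem{Bourgain} J. Bourgain, \emph{A Szemer\'edi type theorem for sets of positive density in $\R^k$}, Israel J. Math. \textbf{54} (1986), 307--316.

\bibitem{DX} F. Dai and Y. Xu, \emph{Approximation Theory and Harmonic Analysis on Spheres and Balls}, Springer, 2013.

\bibitem{DL} R. A. DeVore and G. G. Lorentz, \emph{Constructive Approximation}, Springer, 1993.

\bibitem{EHI} M. B. Erdo\u{g}an, D. Hart and A. Iosevich, \emph{Multiparameter projection theorems with applications to sums-products and finite point configurations in the Euclidean setting}, in: Recent Advances in Harmonic Analysis and Applications, Springer, 2013, 93--103.

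\bibitem{Falconer} K. J. Falconer, \emph{On the Hausdorff dimensions of distance sets}, Mathematika \textbf{32} (1985), 206--212.

\bibitem{GILP} A. Greenleaf, A. Iosevich, B. Liu and E. Palsson, \emph{A group-theoretic viewpoint on Erd\H{o}s--Falconer problems and the Mattila integral}, Rev. Mat. Iberoam. \textbf{31} (2015), 799--810.

\bibitem{GIT} A. Greenleaf, A. Iosevich and K. Taylor, \emph{Nonempty interior of configuration sets via microlocal partition optimization}, Math. Z. \textbf{306} (2024).

\bibitem{IM} A. Iosevich and \'A. Magyar, \emph{Simplices in thin subsets of Euclidean spaces}, Anal. PDE \textbf{16} (2023), 1485--1496.

\bibitem{IPP} A. Iosevich, E. A. Palsson and M.-Q. Pham, \emph{Asymmetric $L^p$-improving and maximal estimates for the triangle averaging operator}, arXiv:2610.42061.

\bibitem{IP} A. Iosevich and H. Parshall, \emph{Embedding distance graphs in finite field vector spaces}, J. Korean Math. Soc. \textbf{56} (2019), 1515--1528.

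\bibitem{IPPS} A. Iosevich, M.-Q. Pham, T. Pham and C.-Y. Shen, \emph{Pinned simplices and connections to product of sets on paraboloids}, arXiv:2208.09841.

\bibitem{KS} M. Krivelevich and B. Sudakov, \emph{Pseudo-random graphs}, in: More Sets, Graphs and Numbers, Springer, 2006, 199--262.

\bibitem{Lafforgue} V. Lafforgue, \emph{Un renforcement de la propri\'et\'e (T)}, Duke Math. J. \textbf{143} (2008), 559--602.

\bibitem{Mattila} P. Mattila, \emph{Fourier Analysis and Hausdorff Dimension}, Cambridge University Press, 2015.

\bibitem{MattilaSjolin} P. Mattila and P. Sj\"olin, \emph{Regularity of distance measures and sets}, Math. Nachr. \textbf{204} (1999), 157--162.

\bibitem{OpenAI} OpenAI, \emph{The Falconer distance conjecture in all dimensions}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{PR1} E. A. Palsson and F. Romero Acosta, \emph{A Mattila--Sj\"olin theorem for triangles}, J. Funct. Anal. \textbf{284} (2023).

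\bibitem{PR2} E. A. Palsson and F. Romero Acosta, \emph{A Mattila--Sj\"olin theorem for simplices in low dimensions}, arXiv:2208.07198.

\bibitem{PSX} T. Pham, C.-Y. Shen and B. Xue, \emph{Distribution of simplices in the discrete and continuous settings}, arXiv:2608.01274.

\end{thebibliography}

\end{document}
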